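\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\var}{\operatorname{var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}

\title{The exact order of error in Edgeworth expansions for sums of means of lattice-valued random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sum or difference of binomial proportions is discrete, but for suitable sample sizes it is much closer to a smooth distribution than any one of the proportions is. We determine how close. For a sum of $k$ independent means of lattice-valued random variables, and an Edgeworth expansion of any order, the uniform error is bounded above and below by multiples of one explicit arithmetic quantity, apart from the usual truncation error. The multiples depend only on $k$, and no relation among the sample sizes or lattice edge widths is assumed. We deduce necessary and sufficient conditions for the expansions to be valid, and rates under Diophantine conditions in which no power or logarithm is lost. When the sample sizes are all of order $n$, the best possible rate is $n^{-k/2}$. We show that this is also the typical rate: the proportion of integer sample sizes for which the error exceeds $xn^{-k/2}$ is of exact order $1/x$. The two-sided bound also holds for sums of identically distributed variables with finitely many atoms.
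\end{abstract}

\noindent\textit{Keywords:} badly approximable number; continued fraction; continuity correction; divisor function; Edgeworth expansion; geometry of numbers; Riesz product; sum of binomial proportions.

\section{Introduction}

\subsection{Background: Sufficient conditions and upper bounds}

The standardised mean of $n$ lattice-valued variables has atoms of size $n^{-1/2}$, and its Edgeworth expansion must contain a discontinuous term of that size; see Esseen \cite{Ess}. Decrouez and Hall \cite{DH} found that the term can disappear when several independent means are added. Suppose there are $k$ means, with sample sizes $n_j$, all of order $n$, and maximal lattice edge widths $e_j$. Put
\[
\rho_{ij}=(e_jn_i)/(e_in_j).
\]
Theorem 1 of \cite{DH} states that the smooth one-term expansion has error $o(n^{-1/2})$ if, for some pair $i\ne j$,
\begin{equation}\label{DH1}
n^{1/2}\,|\sin(\ell\rho_{ij}\pi)|\to\infty\quad\text{for every integer }\ell\ge1 .
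\end{equation}
It also states that the expansion fails if all the ratios are fixed rationals and the lattices have a common point. Theorem 2 of \cite{DH} assumes four moments, and that some $\rho_{ij}$ lies within $O(n^{-(1+1/\eta+\delta')/2})$ of an irrational of type $\eta$, for some $\delta'>0$. It bounds the error by
\begin{equation}\label{DH2}
O\bigl(n^{\delta-(1/2)-1/(2\eta)}\bigr)\quad\text{for every }\delta>0 .
\end{equation}

Sharper results are known in neighbouring problems. Klartag and Sodin \cite{KS} obtained the rate $n^{-1}$ for weighted sums of identically distributed variables, under an arithmetic condition which holds for weights proportional to $\pm1$ and $\pm2^{1/2}$. For sums of identically distributed variables, Bobkov \cite{Bo18} characterised polynomial rates up to logarithmic factors, and in \cite{Bo19} he treated distributions with a convolution structure. Dolgopyat and Fernando \cite{DF} considered distributions with $k+1$ atoms. They gave Diophantine upper bounds with an arbitrarily small loss in the exponent. They also showed that, if the atoms are drawn from a density, the error at a fixed point, multiplied by $n^{k/2}$, has a limit law. These results do not give the order of the error for a prescribed configuration. Moreover, statements about almost all real parameters say nothing about sample sizes, which are integers.

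\subsection{Contributions of this paper}

We give the order of the error for every configuration. Theorem~\ref{t1} shows that it is that of a quantity $D$, a weighted average of the reciprocal lengths of the shortest lattice vectors lying near a certain line. The theorem covers every $k$ and every order of expansion, and the sample sizes need not be comparable. Theorem~\ref{t2} identifies the discontinuous term to first order, for every $k$.

Theorem~\ref{t3} replaces \eqref{DH1} by a necessary and sufficient condition. It removes the $\delta$ from \eqref{DH2} under the corresponding Diophantine inequality, proves a converse, and uses all the ratios jointly, so that rates faster than $n^{-1}$ become available. Theorem~\ref{t4} shows that integer sample sizes typically achieve the best possible rate, $n^{-k/2}$, and gives the exact order of the proportion that fall short by any given factor.

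Several ingredients are borrowed. The decomposition of the characteristic function into Gaussian peaks indexed by a lattice is central to \cite{DF}. Our function $\lambda$ is a variant of the essential least common denominator of Rudelson and Vershynin \cite{RV}, which also underlies \cite{KS}. The packing step in Section~\ref{s41} is related to an argument in \cite{RV} that is credited there to Friedland and Sodin. Our lower bound adapts the Riesz product proof of Sidon's theorem on lacunary series; see Zygmund \cite{Zy}, Chapter VI.

\subsection{Practical motivation}

The work in \cite{DH} arose from quarantine inspection, where confidence intervals are needed for weighted sums of binomial proportions. In such problems the sample sizes can often be chosen, and one would like to compare two given choices. For two samples our results reduce this comparison, up to constant factors, to a continued fraction. For any number of binomial proportions they show that a spread of order $(n\log n)^{1/2}$ among the sample sizes is enough to come within a logarithmic factor of the best rate. Details are in Section~\ref{s3}.

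\section{Main results}

\subsection{The size of the remainder in Edgeworth expansions}

Fix $k\ge2$. Let $X_{ji}=x_j+e_jY_{ji}$, for $1\le i\le n_j$ and $1\le j\le k$, be independent. The distribution of $Y_{ji}$ is fixed and depends only on $j$. It is nondegenerate and integer-valued, with maximal span 1. The numbers $x_j$ and $e_j>0$ may vary with the sample sizes, so weighted sums are included. Put
\[
\sigma_j^2=\var X_{j1},\qquad S=\sum_j\bar X_j,\qquad v^2=\var S,\qquad T=(S-ES)/v ,
\]
where $\bar X_j=n_j^{-1}\sum_iX_{ji}$. Our asymptotic parameter is $n=\min_jn_j$. Unless further conditions are stated, estimates are uniform in the $x_j$, the $e_j$ and the $n_j\ge n$. We write $A\asymp B$ if $A/B$ is bounded away from zero and infinity.

Let $s\ge3$ be an integer with $E|Y_{j1}|^s<\infty$ for each $j$. For $3\le r\le s$, the $r$th cumulant $\kappa_r$ of $T$ is $O(n^{-(r-2)/2})$. Expand $\exp\{\sum_{r=3}^s\kappa_r(it)^r/r!\}$, keep the products $\kappa_{r_1}\cdots\kappa_{r_p}$ for which $\sum(r_i-2)\le s-2$, and multiply by $e^{-t^2/2}$. The result, $g(t)$, is the Fourier--Stieltjes transform of the Edgeworth expansion $\Phi_s$. For example, $\Phi_3(x)=\Phi(x)+\frac16\kappa_3(1-x^2)\phi(x)$, where $\Phi$ and $\phi$ are the standard normal distribution and density functions. We study
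\[
\Delta_s=\sup_x|P(T\le x)-\Phi_s(x)| .
\]

Let $W$ be the vector of the $k$ standardised means. Then $T=c\cdot W$, where $c$ is the unit vector with components $c_j=\sigma_j/(vn_j^{1/2})$. The vector $W$ takes values in a translate $\Lambda$ of $\prod_j(2\pi/L_j)\ZZ$, where $L_j=2\pi\sigma_jn_j^{1/2}/e_j$. Let
\[
\Gamma=L_1\ZZ\times\cdots\times L_k\ZZ
\]
be the dual lattice, and for $w\in\RR^k$ put $y(w)=w-(c\cdot w)c$. Thus $|y(w)|$ is the Euclidean distance from $w$ to the line $\RR c$. Define
\begin{equation}\label{D}
\lambda(r)=\min\{|w|:w\in\Gamma\setminus\{0\},\ |y(w)|\le r\},\qquad
D=\int_0^\infty\frac{r\,e^{-r^2/2}}{\lambda(r)}\,dr .
\end{equation}
The function $\lambda$ is finite for $r>0$, by Minkowski's theorem. It is nonincreasing, and is at least $\min_jL_j\asymp n^{1/2}$. Hence
\begin{equation}\label{Dtriv}
e^{-r^2/2}/\lambda(r)\le D\le Cn^{-1/2}\quad\text{for all }r>0 .
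\end{equation}

\begin{theorem}\label{t1}
Assume that $E|Y_{j1}|^s<\infty$ for each $j$, where $s\ge3$. There is a constant $C_k$, depending only on $k$, such that for each fixed $B>0$ and all sufficiently large $n$,
\begin{equation}\label{main}
C_k^{-1}D-n^{-B}\le\Delta_s\le C_kD+o\bigl(n^{-(s-2)/2}\bigr).
\end{equation}
In particular, $\Delta_s=o(n^{-(s-2)/2})$ if and only if $D=o(n^{-(s-2)/2})$.
\end{theorem}

The last term in \eqref{main} is the remainder that one would have under Cram\'er's condition. If $s+1$ moments are finite, then $\Phi_{s+1}-\Phi_s=O(n^{-(s-1)/2})$ uniformly, and the theorem with $s+1$ in place of $s$ gives
\begin{equation}\label{main2}
\Delta_s\le C_kD+O\bigl(n^{-(s-1)/2}\bigr).
\end{equation}

\subsection{The discontinuous term}

Let $W^0$ be the random vector on $\Lambda$ for which $P(W^0=z)$ is proportional to $e^{-|z|^2/2}$, and put
\[
K_n(x)=P(c\cdot W^0\le x)-\Phi(x).
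\]
This function involves the populations only through their lattices, means and variances.

\begin{theorem}\label{t2}
Under the conditions of Theorem~\ref{t1}, uniformly in $x$,
\[
P(T\le x)=\Phi_s(x)+K_n(x)+o(D)+o\bigl(n^{-(s-2)/2}\bigr).
\]
\end{theorem}

Thus, whenever $n^{-(s-2)/2}=O(D)$, we have $\Delta_s\sim\sup_x|K_n(x)|\asymp D$. A discontinuous term for $k=2$ is given in a different form in Theorem 2(i) of \cite{DH}.

\subsection{Circumstances where smooth expansions are valid}

If $w=(L_1m_1,\ldots,L_km_k)$ and $u\in\RR$, then
\begin{equation}\label{coord}
w_j-2\pi vu\,c_j=2\pi\sigma_jn_j^{-1/2}\,\{(n_jm_j/e_j)-u\}.
\end{equation}
So $w$ is near the line $\RR c$ when the numbers $n_jm_j/e_j$ nearly coincide. To express this through the ratios $\rho_{1j}$, assume that
\begin{equation}\label{bal}
n_j\asymp n\quad\text{and}\quad e_j\asymp1\quad\text{for each }j .
\end{equation}
Then \eqref{coord} gives $|w|\asymp n^{1/2}\max_j|m_j|$ and $|y(w)|\asymp n^{1/2}\max_j|m_j-m_1\rho_{1j}|$. Write $\|x\|$ for the distance from $x$ to the nearest integer, and put
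\[
d(\ell)=\max_j\|\ell\rho_{1j}\|,\qquad q(\ep)=\min\{\ell\ge1:d(\ell)\le\ep\}.
\]
It follows that, for all $r>0$,
\begin{equation}\label{comp}
C^{-1}n^{1/2}q(Crn^{-1/2})\le\lambda(r)\le Cn^{1/2}q(C^{-1}rn^{-1/2}).
\end{equation}
(If the minimum in \eqref{D} is attained with $m_1=0$, then $Crn^{-1/2}\ge1$, and the value of $q$ on the left is 1.)

Given $\eta>0$ and $\eta'\ge0$, define
\[
\omega(\ell)=\ell^\eta(1+\log\ell)^{\eta'},\qquad \ep_n=n^{-(1/2)-1/(2\eta)}(\log n)^{\eta'/\eta}.
\]

\begin{theorem}\label{t3}
Assume \eqref{bal}, and that third moments are finite.

\textup{(i)} We have $\Delta_3=o(n^{-1/2})$ if and only if $n^{1/2}d(\ell)\to\infty$ for every integer $\ell\ge1$.

\textup{(ii)} Suppose that $\rho_{1j}=\rho_j+O(\ep_n)$ for $j$ in a nonempty set $\mathcal J\subseteq\{2,\ldots,k\}$, where the $\rho_j$ are fixed. Suppose too that $s\ge\max(3,2+1/\eta)$ and that $s+1$ moments are finite. If
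\begin{equation}\label{dio}
\inf_{\ell\ge1}\ \omega(\ell)\max_{j\in\mathcal J}\|\ell\rho_j\|>0,
\end{equation}
then $\Delta_s=O(\ep_n)$. Conversely, if $\mathcal J=\{2,\ldots,k\}$ and successive values of $n$ have bounded ratios, then $\Delta_s=O(\ep_n)$ implies \eqref{dio}.
\end{theorem}

By part (i), condition \eqref{DH1} is necessary as well as sufficient when $k=2$. For any $k$, the one-term expansion fails precisely when, along some subsequence, every $\rho_{1j}$ is within $O(n^{-1/2})$ of a fixed rational. The translations $x_j$ play no part.

An irrational of type $\eta$ satisfies \eqref{dio} with any exponent larger than $\eta$, so part (ii) contains \eqref{DH2}. In the setting of Proposition 6.4 of \cite{Bo18}, where $\eta\ge1$, the power of $\log n$ obtained there from \eqref{dio} is $(2\eta'+1)/(2\eta)$. Part (ii) reduces this to $\eta'/\eta$, and the converse shows that nothing further can be gained.

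Theorem~\ref{t1} also settles cases where \eqref{bal} fails. Let $k=2$, fix $e_1$ and $e_2$, and suppose $n_2/n_1\to\infty$. Vectors in $\Gamma$ of length $O(n^{1/2})$ eventually have $m_2=0$, and for them $|y(w)|=|m_1|L_1c_2\asymp|m_1|n_1n_2^{-1/2}$. By \eqref{crit} below, the one-term expansion has error $o(n_1^{-1/2})$ if and only if $n_2=o(n_1^2)$.

\subsection{The best rate, and how often it is attained}

Under \eqref{bal}, the local limit theorem shows that $T$ has an atom of size at least a constant multiple of $n^{-k/2}$. No continuous approximation can therefore improve on that rate.

\begin{theorem}\label{t4}
Assume that $E|Y_{j1}|^{k+2}<\infty$ for each $j$.

\textup{(i)} Under \eqref{bal}, and for all sufficiently large $n$, we have $\Delta_{k+1}\asymp D\ge C^{-1}n^{-k/2}$.

\textup{(ii)} Fix $e_1,\ldots,e_k$, and nondegenerate compact intervals $I_1,\ldots,I_k\subset(0,\infty)$. Among integer vectors $(n_1,\ldots,n_k)$ with $n_j/N\in I_j$ for each $j$, let $\pi_N(x)$ be the proportion for which $\Delta_{k+1}>xN^{-k/2}$. There is a constant $C$ such that, for all sufficiently large $N$,
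\[
(Cx)^{-1}\le\pi_N(x)\le Cx^{-1}\qquad\text{for }1\le x\le C^{-1}N^{(k-1)/2}.
\]
The upper bound holds for all $x\ge1$.
\end{theorem}

The range of $x$ extends from the smallest possible order of error, $N^{-k/2}$, to the largest, $N^{-1/2}$. For $k\ge3$, part (ii) is not a consequence of metric Diophantine approximation. Rounding the sample sizes to integers moves the ratios by amounts of order $N^{-1}$, whereas $D$ is sensitive to changes of order $N^{-k/2}$. Our proof uses instead the distribution of divisors in short intervals. We do not determine whether $\pi_N(x)$ has a limit.

\subsection{Distributions with finitely many atoms}

Let $X$ take the distinct values $a_0,\ldots,a_k$ with positive probabilities, and let $T$ be the standardised sum of $n$ independent copies of $X$. Write $X=a_0+b\cdot Y$, where $b_j=a_j-a_0$ and $Y$ is the vector of indicators of $a_1,\ldots,a_k$. Let $\Sigma$ be the covariance matrix of $Y$, and take
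\[
W=(n\Sigma)^{-1/2}\sum_{i=1}^n(Y_i-EY),\qquad c=\frac{\Sigma^{1/2}b}{|\Sigma^{1/2}b|},\qquad \Gamma=2\pi(n\Sigma)^{1/2}\ZZ^k .
\]
Again $T=c\cdot W$. The proof of Theorem~\ref{t1} uses only properties \eqref{P1}--\eqref{P4} below, and these hold here for the same reasons. Also, \eqref{comp} holds with $\rho_{1j}=b_j/b_1$, and $\Gamma$ has covolume of order $n^{k/2}$. Hence Theorems \ref{t1}, \ref{t3} and \ref{t4}(i) apply.

In particular, $\Delta_{k+1}\asymp D$ for every such distribution. Furthermore, $\Delta_{k+1}=O(n^{-k/2})$ if and only if $(b_2/b_1,\ldots,b_k/b_1)$ is badly approximable, that is, satisfies \eqref{dio} with $\omega(\ell)=\ell^{1/(k-1)}$.

\section{Particular choices of sample sizes}\label{s3}

In this section we assume \eqref{bal}, and that $k+2$ moments are finite.

\subsection{Two samples}

Let $k=2$ and $\rho=\rho_{12}$. Direct calculation gives
\[
|y(w)|^2=2A(m_1\rho-m_2)^2,\qquad A=\frac{2\pi^2\sigma_1^2\sigma_2^2n_2^2}{e_2^2(n_1\sigma_2^2+n_2\sigma_1^2)}\asymp n ,
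\]
so that $\lambda(r)\asymp n^{1/2}q\{r(2A)^{-1/2}\}$. The values taken by $q$ are the distinct denominators $1=q_1<q_2<\cdots$ of the convergents of $\rho$. Therefore
\[
D\asymp n^{-1/2}\sum_i(q_i^{-1}-q_{i+1}^{-1})\exp(-A\|q_i\rho\|^2),
\]
where $q_i^{-1}=0$ beyond the last convergent. The exponential factors increase with $i$, and $q_{i+2}\ge2q_i$. Hence Theorem~\ref{t4}(i) gives
\begin{equation}\label{cf}
\Delta_3\asymp n^{-1/2}\sum_iq_i^{-1}\exp(-A\|q_i\rho\|^2).
\end{equation}

If $e_1=e_2$ and $n_2$ is the integer nearest to $\rho_0n_1$, then Theorem~\ref{t3}(ii) shows that $\Delta_3=O(n^{-1})$ as $n_1\to\infty$ if and only if $\rho_0$ is badly approximable. This rounding rule is used in the numerical work of \cite{DH}, although it is too coarse for the hypothesis of their Theorem 2 with $\eta=1$. The same equivalence holds if $n_1=n_2$ and $e_2/e_1=\rho_0$. The logarithm in Corollary 7.2 of \cite{Bo18} is therefore unnecessary; for $\rho_0=2^{1/2}$ and even sample sizes this can already be read from \cite{KS}.

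\subsection{Three samples}

Let $k=3$ and $e_1=e_2=e_3$. Take $n_1,n_2,n_3$ to be consecutive terms of the sequence $1,1,2,4,7,13,24,\ldots$, in which each term is the sum of the preceding three. Let $\theta$ be the real root of $\theta^3=\theta^2+\theta+1$. The other roots have modulus $\theta^{-1/2}$, so $\rho_{1j}=\theta^{1-j}+O(n^{-3/2})$. Since $1,\theta^{-1},\theta^{-2}$ is a basis of a real cubic field, \eqref{dio} holds with $\omega(\ell)=\ell^{1/2}$; see Cassels \cite{Ca}, Chapter V. Hence $\Delta_4\asymp n^{-3/2}$, the best possible rate.

\subsection{Nearly equal samples}

Let $k$ be arbitrary and each $e_j=1$. Take $n_j=n+(j-1)h$, where $h=\lceil A(n\log n)^{1/2}\rceil$ and $A$ is a sufficiently large constant. We claim that
\begin{equation}\label{AP}
\Delta_{k+1}=O\{n^{-k/2}(\log n)^{(k-1)/2}\}.
\end{equation}

Put $r=(2k\log n)^{1/2}$, and suppose that $w\in\Gamma\setminus\{0\}$ and $|y(w)|\le r$. By \eqref{coord} there is a $u$, with $|u|\le Cn^{1/2}|w|$, such that $|n_jm_j-u|\le H=C(n\log n)^{1/2}$ for all $j$. Here $C$ does not depend on $A$. The $(k-1)$th difference of $m_1,\ldots,m_k$ is then an integer of modulus at most
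\[
(k-1)!\,|u|\,h^{k-1}n^{-k}+2^{k-1}H/n .
\]
If $|w|$ is less than a small multiple of $n^{k-1/2}h^{1-k}$, this integer is zero. In that case $m_j$ is a nonzero polynomial in $j$ of some degree $p\le k-2$, and its $p$th difference is a nonzero integer. The $(p+1)$th difference of $n_jm_j-u$ is $(p+1)h$ times that integer. But it is at most $2^{k-1}H$ in modulus, a contradiction if $A$ is large. Thus $\lambda(r)\ge C^{-1}n^{k-1/2}h^{1-k}$. Since $D\le\lambda(r)^{-1}+Cn^{-k}$, we obtain \eqref{AP}.

A spread of this order is necessary. If all the $n_j$ lie in $[n,n+h]$, then taking each $m_j=1$ in \eqref{Dtriv} gives $D\ge C^{-1}n^{-1/2}\exp(-Ch^2/n)$. So no power of $n$ is gained over $n^{-1/2}$ when $h=o\{(n\log n)^{1/2}\}$.

\section{Proofs}

\subsection{Proof of Theorem~\ref{t1}}\label{s41}

We may assume that $B\ge s$. Put $U=\min(D^{-1},n^B)$. In this section $C$ denotes constants that depend only on $k$ and, where it appears, on a fixed number $K\ge1$. Throughout, $n$ is sufficiently large.

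\step{Step 1: Properties of characteristic functions.}
Let $\Psi(z)=E\exp(iz\cdot W)$, so that $T$ has characteristic function $f(t)=\Psi(tc)$. There is a constant $a\in(0,\frac18]$, depending on the distributions of the $Y_{j1}$, such that
\begin{gather}
\Psi(z+w)=\chi(w)\Psi(z),\quad|\chi(w)|=1,\quad|w|\ge an^{1/2}\qquad\text{for }w\in\Gamma\setminus\{0\},\label{P1}\\
|\Psi(z)|\le\exp\{-a\dist(z,\Gamma)^2\}.\label{P2}
\end{gather}
Here $\chi(w)=\exp(iw\cdot z_0)$ for any $z_0\in\Lambda$. Property \eqref{P2} holds because $|Ee^{i\theta Y_{j1}}|\le e^{-a'\theta^2}$ for $|\theta|\le\pi$ and some $a'>0$. By \eqref{P1}, $U\ge an^{1/2}$.

Put $r_n=(3Ba^{-1}\log n)^{1/2}$. Taylor expansion gives $\log\Psi(z)=-\frac12|z|^2+O(n^{-1/2}|z|^3)$ for $|z|\le r_n$, whence
\begin{equation}\label{P3}
\Psi(z)=\{1+o(1)\}\,e^{-|z|^2/2}\quad\text{uniformly in }|z|\le r_n .
\end{equation}
Similarly, since $c_j\le1$ and $n_j\ge n$, we have uniformly in $|t|\le r_n$,
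\[
\log f(t)=-\tfrac12t^2+\sum_{r=3}^s\kappa_r\frac{(it)^r}{r!}+o\bigl(n^{-(s-2)/2}\bigr)|t|^s .
\]
On exponentiating, we see that $|f(t)-g(t)|$ is at most $o(n^{-(s-2)/2})\,|t|^3e^{-t^2/2}$ times a fixed polynomial in $|t|$. Therefore
\begin{equation}\label{P4}
\int_{|t|\le r_n}|f(t)-g(t)|\,\frac{dt}{|t|}=o\bigl(n^{-(s-2)/2}\bigr).
\end{equation}
Also $|g(t)|\le2e^{-t^2/4}$ and $\sup|\Phi_s'|\le1$, because the $\kappa_r$ tend to zero.

\step{Step 2: Sums over the dual lattice.}
For $w\in\Gamma\setminus\{0\}$ put $b(w)=e^{-|y(w)|^2/2}/|w|$. Define
\[
b_i=\max\{b(w):2^{i-1}<|w|\le2^i\},\qquad\theta(R)=\min\{|y(w)|:0<|w|\le R\},
\]
with the values $0$ and $\infty$, respectively, if the sets are empty. Let $p(R)=e^{-\theta(R)^2/2}$. Since $\lambda(r)\le R$ if and only if $r\ge\theta(R)$, Fubini's theorem gives $D=\int_0^\infty p(R)R^{-2}\,dR$. The function $p$ is nondecreasing, and $p(R)\le\sum_i2^ib_i\,1(R>2^{i-1})$. Hence
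\begin{equation}\label{dy}
p(R)\le RD,\qquad\sum_i2^{-i}p(2^i)\le2D,\qquad D\le2\sum_ib_i .
\end{equation}

We claim that
\begin{equation}\label{pack}
\sum_{|w|\le KU}e^{-|y(w)|^2/2}\le C,\qquad\sum_{0<|w|\le KU}b(w)\le C/U .
\end{equation}
If $R\le U/2$ then $p(R)\le\frac12$ by \eqref{dy}, and so $\theta(R)>1$. The points of $\Gamma$ in a set of diameter at most $R$ have images under $y$ that are $\theta(R)$-separated. At most $(2j+3)^{k-1}$ of them can therefore satisfy $|y(w)|\le(j+1)\theta(R)$. Taking $R=U/2$, and covering the ball of radius $KU$ by $C$ such sets, we obtain the first part of \eqref{pack}.

Next cover the ball of radius $R\le U/2$ by $C$ sets of diameter $R$. All nonzero lattice points in this ball satisfy $|y(w)|\ge\theta(R)$, so
\[
\sum_{0<|w|\le R}e^{-|y(w)|^2/2}\le C\sum_{j\ge1}(2j+3)^{k-1}e^{-j^2\theta(R)^2/2}\le Cp(R).
\]
By \eqref{dy}, the shells $2^{i-1}<|w|\le2^i$ with $2^i\le U/2$ contribute at most $CD\le C/U$ to the second sum in \eqref{pack}. The remaining points have $|w|>U/4$, and contribute at most $C/U$ by the first part. This proves \eqref{pack}.

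\step{Step 3: The upper bound.}
Let $r_n\le t\le KU$. If $\dist(tc,\Gamma)\ge r_n$, then $|f(t)|\le n^{-3B}$ by \eqref{P2}. Otherwise $|tc-w|<r_n$ for some $w\in\Gamma$. This $w$ is nonzero, and satisfies $|w|\le2t\le2KU$. By \eqref{P1} and \eqref{P3},
\begin{equation}\label{peak}
f(t)=\{1+o(1)\}\,\chi(w)\,e^{-|y(w)|^2/2}\,e^{-(t-c\cdot w)^2/2}.
\end{equation}
The values of $t$ associated with a given $w$ thus contribute at most $4(2\pi)^{1/2}b(w)$ to $\int|f(t)|t^{-1}dt$. The other values of $t$, and the function $g$, contribute $O(n^{-3B}\log n)=o(U^{-1})$. Using \eqref{pack} and symmetry, we deduce that
\begin{equation}\label{int}
\int_{r_n\le|t|\le KU}|f(t)-g(t)|\,\frac{dt}{|t|}\le C/U .
\end{equation}
Esseen's smoothing inequality (Feller \cite{Fe}, Section XVI.3) states that
\[
\Delta_s\le\frac1\pi\int_{-U}^U|f(t)-g(t)|\,\frac{dt}{|t|}+\frac{24\sup|\Phi_s'|}{\pi U}.
\]
Since $U^{-1}=\max(D,n^{-B})$, the upper bound in \eqref{main} follows from \eqref{P4} and \eqref{int}.

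\step{Step 4: Choice of lacunary frequencies.}
For the lower bound we may assume that $D\ge n^{-B}$, so that $U=D^{-1}$. Since $b_i\le2^{1-i}$, the indices with $2^i>16U$ contribute at most $D/4$ to $\sum b_i$. By \eqref{dy}, the other indices contribute at least $D/4$.

In each nonempty shell with $2^i\le16U$, choose a point at which $b$ equals $b_i$. Discard the points with $|y(w)|>r_n/2$. There are $O(\log n)$ of them, each with $b(w)\le n^{-3B}$, so the loss is $o(D)$. Of the remaining points, keep those in the residue class of $i$ modulo 4 that gives the largest sum. We obtain points $w_1,\ldots,w_p$, in order of increasing length, such that
\begin{equation}\label{sel}
\sum_jb(w_j)\ge D/20,\qquad|w_{j+1}|>8|w_j|,\qquad|y(w_j)|\le r_n/2 .
\end{equation}
Change signs so that $t_j=c\cdot w_j>0$. Then $t_j=\{1+o(1)\}|w_j|$, uniformly in $j$. Hence $t_1\ge an^{1/2}/2$, $t_{j+1}\ge5t_j$ and $t_p\le16U$. It follows that the $3^p$ numbers
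\begin{equation}\label{freq}
\tau=\sum_j\ep_jt_j,\qquad\ep_j\in\{-1,0,1\},
\end{equation}
lie in $[-20U,20U]$, and that any two of them differ by at least $t_1/2$.

\step{Step 5: The lower bound.}
Let $G(x)=P(T\le x)-\Phi_s(x)$, an integrable function with Fourier transform $i\{f(t)-g(t)\}/t$. Let $\zeta(x)=(1-\cos x)/(\pi x^2)$, the probability density with characteristic function $(1-|u|)_+$. Then
\begin{equation}\label{J}
J(\tau)\equiv\int G(x)\zeta(x)e^{i\tau x}\,dx=\frac i{2\pi}\int_{-1}^1(1-|u|)\,\frac{(f-g)(\tau+u)}{\tau+u}\,du .
\end{equation}
If $\tau=t_j$, then \eqref{peak} applies throughout the range of integration, with $w=w_j$. The term in $g$ is exponentially small in $n$, whereas $e^{-|y(w_j)|^2/2}$ exceeds a fixed power of $n^{-1}$. Therefore, uniformly in $j$,
\begin{equation}\label{Jl}
|J(t_j)|=\{1+o(1)\}\,\frac{b(w_j)}{2\pi}\int_{-1}^1(1-|u|)e^{-u^2/2}\,du\ge\frac{b(w_j)}{12}.
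\end{equation}
For the nonzero $\tau$ in \eqref{freq}, the intervals $[\tau-1,\tau+1]$ are disjoint and lie in $\{r_n\le|t|\le21U\}$. So, by \eqref{int} and \eqref{J},
\begin{equation}\label{Ju}
\sum_{\tau\ne0}|J(\tau)|\le CD .
\end{equation}

Given $0<\delta\le1$, form the Riesz product
\[
\Pi(x)=\prod_{j=1}^p\bigl[1+\delta\cos\{t_jx-\arg J(t_j)\}\bigr].
\]
It is nonnegative, and its frequencies are those in \eqref{freq}. Since the nonzero frequencies exceed 1 in modulus, $\int\Pi\zeta=1$. Consequently $\int G\Pi\zeta\le\Delta_s$.

Now expand $\Pi$ in this last integral. The constant term contributes at least $-\Delta_s$. The terms linear in $\delta$ contribute $\delta\sum_j|J(t_j)|$. Each remaining exponential has a coefficient of modulus at most $\delta^2$. By \eqref{sel}, \eqref{Jl} and \eqref{Ju},
\[
2\Delta_s\ge\delta D/240-C\delta^2D .
\]
Taking $\delta$ sufficiently small, depending only on $k$, completes the proof.

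\subsection{Proof of Theorem~\ref{t2}}

We keep the notation of Section~\ref{s41}, with $B=s$. Let $\nu$ be the signed measure with distribution function $P(T\le x)-\Phi_s(x)-K_n(x)$. It has total mass zero. Let $M$ be the supremum of $|\nu|(I)$ over intervals $I$ of length $U^{-1}$.

Take a fixed probability density with finite first absolute moment and characteristic function vanishing outside $[-1,1]$, and rescale it by the factor $U^{-1}$. Convolution with this density changes the distribution function of $\nu$ by at most $CM$. Fourier inversion therefore gives
\begin{equation}\label{sm}
\sup_x|\nu(-\infty,x]|\le C\int_{-U}^U|\hat\nu(t)|\,\frac{dt}{|t|}+CM .
\end{equation}
It suffices to show that the right-hand side is $o(U^{-1})+o(n^{-(s-2)/2})$.

\step{Step 1: The integral in \eqref{sm}.}
By Poisson summation, $c\cdot W^0$ has characteristic function
\[
f_0(t)=\sum_{w\in\Gamma}\chi(w)e^{-|tc-w|^2/2}\Big/\sum_{w\in\Gamma}\chi(w)e^{-|w|^2/2},
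\]
where $\chi(0)=1$. Since $\Gamma$ is $an^{1/2}$-separated, the denominator equals 1, and the numerator equals its term for the $w$ nearest to $tc$, up to errors that are exponentially small in $n$. For $|t|\le r_n$ the derivative of $f_0(t)-e^{-t^2/2}$ is also exponentially small.

Now $\hat\nu(t)=f(t)-g(t)-\{f_0(t)-e^{-t^2/2}\}$. By \eqref{P4}, the range $|t|\le r_n$ contributes $o(n^{-(s-2)/2})$. For $r_n\le|t|\le U$ we repeat Step 3 of Section~\ref{s41}. The leading term in \eqref{peak} cancels against $f_0$, so each $w$ contributes only $o\{b(w)\}$, uniformly. By \eqref{pack}, this range contributes $o(U^{-1})$.

\step{Step 2: Proof that $M=o(U^{-1})$.}
The density of $\Phi_s-\Phi$ is uniformly $o(1)$, so we need only compare $W$ with $W^0$. Put $h_j=2\pi/L_j$ and $h=\prod h_j$. The local limit theorem (Bhattacharya and Rao \cite{BR}, Theorem 22.1) states that
\[
P(W_j=z)=h_j\{\phi(z)+o(1)(1+z^2)^{-1}\},
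\]
uniformly over the lattice that carries $W_j$. Multiplying these formulae, we have uniformly in $z\in\Lambda$,
\[
|P(W=z)-P(W^0=z)|\le o(1)\,h\prod_j(1+z_j^2)^{-1}.
\]
The suprema of the last product over the unit cubes of a grid are summable. It is therefore enough to prove that, for every unit cube $Q$ and every interval $I$ of length $U^{-1}$,
\begin{equation}\label{slab}
h\,\#\{z\in\Lambda\cap Q:c\cdot z\in I\}\le C/U .
\end{equation}

Let $z^*$ be the centre of $Q$, and let $\mu$ place mass $h(2\pi)^{-k/2}e^{-|z-z^*|^2/2}$ at each $z\in\Lambda$. The left-hand side of \eqref{slab} is at most $C\mu\{z:c\cdot z\in I\}$. By Esseen's concentration inequality (Petrov \cite{Pe}, Chapter III) and Poisson summation,
\[
\mu\{z:c\cdot z\in I\}\le\frac CU\int_{-U}^U|\hat\mu(tc)|\,dt\le\frac CU\sum_{w\in\Gamma}\int_{-U}^Ue^{-|tc-w|^2/2}\,dt .
\]
The terms with $|w|\le2U$ have a bounded sum, by the first part of \eqref{pack}. The others sum to at most $2U\sum_{|w|>2U}e^{-|w|^2/8}=o(1)$. This proves \eqref{slab}.

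\subsection{Proof of Theorem~\ref{t3}}

\subsubsection{Proof of part (i)}

By Theorem~\ref{t1}, \eqref{Dtriv} and dominated convergence in \eqref{D}, and whether or not \eqref{bal} holds,
\begin{equation}\label{crit}
\Delta_3=o(n^{-1/2})\quad\text{if and only if}\quad n^{-1/2}\lambda(r)\to\infty\text{ for every }r>0 .
\end{equation}
By \eqref{comp}, the second property says that $q(rn^{-1/2})\to\infty$ for every $r$. This is the same as $n^{1/2}d(\ell)\to\infty$ for every $\ell$.

\subsubsection{Proof of part (ii)}

Define $M_n$ by $\omega(M_n)=n^{1/2}$, so that $\ep_n\asymp n^{-1/2}M_n^{-1}$. Put $d_0(\ell)=\max_{j\in\mathcal J}\|\ell\rho_j\|$.

Assume \eqref{dio}. If $\ell\le M_n$ and $d(\ell)\le rn^{-1/2}$, then
\[
C^{-1}\omega(\ell)^{-1}\le d_0(\ell)\le(r+C)n^{-1/2}.
\]
Since $\omega(\ell)\le(\ell/M_n)^\eta n^{1/2}$, it follows that $q(rn^{-1/2})\ge C^{-1}M_n(1+r)^{-1/\eta}$ for all $r>0$. By \eqref{D} and \eqref{comp}, $D=O(\ep_n)$. Since $s-1\ge1+1/\eta$, \eqref{main2} gives $\Delta_s=O(\ep_n)$.

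Conversely, if $\Delta_s=O(\ep_n)$ then $D=O(\ep_n)$ by \eqref{main}. By \eqref{Dtriv} and \eqref{comp}, there are $\delta\in(0,1)$ and $n_0$ such that $q(2n^{-1/2})\ge\delta M_n$ for $n\ge n_0$. Reducing $\delta$, we may assume that $\delta M_n|\rho_{1j}-\rho_j|\le n^{-1/2}$ for each $j$. Then $d_0(\ell)>n^{-1/2}$ whenever $\ell<\delta M_n$. Given $\ell$, take the first $n\ge n_0$ in our sequence for which $\ell<\delta M_n$. Because successive values of $n$ have bounded ratios, $n^{1/2}\le C\omega(\ell/\delta)\le C'\omega(\ell)$. This proves \eqref{dio}.

\subsection{Proof of Theorem~\ref{t4}}

\subsubsection{Proof of part (i)}

Apply Minkowski's theorem to the cylinder $\{|y(w)|\le1,\ |c\cdot w|\le R\}$. It gives $\lambda(1)\le C\prod_jL_j\le Cn^{k/2}$. Hence $D\ge C^{-1}n^{-k/2}$ by \eqref{Dtriv}. The result now follows from \eqref{main} with $B=k$, and \eqref{main2} with $s=k+1$.

\subsubsection{Proof of part (ii)}

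By part (i) we may work with $D$ instead of $\Delta_{k+1}$. In this section $P$ and $E$ refer to the uniform distribution on the admissible vectors $(n_1,\ldots,n_k)$, of which there are $\asymp N^k$. Constants may depend on the fixed quantities in the theorem.

\step{Step 1: Divisors in short intervals.}
For $u,H>0$, let $A_j(u,H)$ be the number of pairs $(d,m)$ of positive integers such that $d/N\in I_j$ and $|(dm/e_j)-u|\le H$. Fix $a_0>0$, and suppose that
\[
N^{1/(4k)}\le H\le2N^{2/3},\qquad a_0N\le V\le2N^k .
\]
We claim that
\begin{equation}\label{mom}
\int_V^{2V}A_j(u,H)^k\,du\le CVH^k .
\end{equation}
We also claim that, for some fixed $\gamma\in(0,1)$, and provided $V/N$ exceeds a sufficiently large constant,
\begin{equation}\label{low}
A_j(u,H)\ge H/C\quad\text{for all }u\in[V,(1+\gamma)V]\text{ outside a set of measure }o(V).
\end{equation}
Rescaling $u$, $V$ and $H$ by $e_j$ affects only constants, so we take $e_j=1$.

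Put $Q=\min(N,V/N)$, and note that $Q^2\le V$. Let $\mathcal Q$ be any set of integers in $[Q/C,CQ]$. Let $\xi$ be a fixed real function, of order $O(x^{-2})$ at infinity, whose Fourier transform has compact support. By Poisson summation,
\begin{equation}\label{poi}
\sum_{q\in\mathcal Q}\sum_{p\in\ZZ}\xi\Bigl(\frac{u-pq}H\Bigr)=H\Bigl(\int\xi\Bigr)\sum_{q\in\mathcal Q}\frac1q+\mathcal E(u),\qquad\mathcal E(u)=\sum_\alpha\beta_\alpha e^{2\pi i\alpha u}.
\end{equation}
Here $\alpha$ runs over rationals with $0<|\alpha|\le C/H$ and reduced denominator $q_0\le CQ$. For each $q_0$ there are at most $Cq_0/H$ such rationals, and for each of them
\[
|\beta_\alpha|\le CH\sum_{q\in\mathcal Q,\ q_0\mid q}q^{-1}\le CH/q_0 .
\]
Hence $\sum|\beta_\alpha|^2\le CH\log N$.

The mean value theorem of Montgomery and Vaughan \cite{MV} states that, if the frequencies $\alpha$ are $\delta$-separated, the integral of $|\mathcal E|^2$ over an interval of length $V$ is at most $C(V+\delta^{-1})\sum|\beta_\alpha|^2$. In our case $\delta^{-1}\le CQ^2\le CV$. Therefore
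\begin{equation}\label{ms}
\int_V^{2V}\mathcal E(u)^2\,du\le CVH\log N .
\end{equation}

To prove \eqref{mom}, take $\xi(x)=2(\sin x/x)^2$, which majorises the indicator of $[-1,1]$. Let $\mathcal Q$ be the set of possible values of $d$ if $Q=N$, and of $m$ otherwise. Then $A_j(u,H)\le CH+\mathcal E(u)$ on $[V,2V]$. By \eqref{ms}, $A_j(u,H)\le(C+1)H$ outside a set of measure at most $CVH^{-1}\log N$. On that set we use the fact that an integer $l$ has $O(l^\ep)$ divisors for every $\ep>0$, which gives $A_j(u,H)\le CHN^{1/(8k^2)}$. Since $N^{1/(8k)}H^{-1}\log N\to0$, \eqref{mom} follows.

To prove \eqref{low}, take $\xi(x)=(1-x^2)\{\sin(Kx)/(Kx)\}^4$, with $K$ so large that $\int\xi>0$. This function minorises the indicator of $[-1,1]$. Write $I_j=[\alpha_0,\alpha_1]$, and choose $\gamma$ so that $(1+\gamma)^4\le\alpha_1/\alpha_0$ for every $j$. If $Q=N$, let $\mathcal Q$ be the set of integers in $NI_j$. Otherwise let it be the set of integers between $Q/\{\alpha_0(1+\gamma)^2\}$ and $Q/\{\alpha_0(1+\gamma)\}$.

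In either case $\sum_{q\in\mathcal Q}q^{-1}\ge C^{-1}$. Also, for $u\in[V,(1+\gamma)V]$, every pair with $q\in\mathcal Q$ and $|pq-u|\le H$ is counted by $A_j(u,H)$; we take $d=q$ in the first case and $d=p$ in the second. Thus $A_j(u,H)\ge C^{-1}H+\mathcal E(u)$ by \eqref{poi}, and \eqref{low} follows from \eqref{ms}.

\step{Step 2: Counting short vectors.}
Let $Z(V,H)$ be the number of nonzero $m\in\ZZ^k$ for which some $u\in[-V,V]$ satisfies $|(n_jm_j/e_j)-u|\le H$ for all $j$. We show that
\begin{equation}\label{Zu}
P\{Z(V,H)\ge1\}\le CVH^{k-1}N^{-k}\qquad\text{if }N^{1/(4k)}\le H\le N^{2/3},\ V\le N^k .
\end{equation}
If $Z(V,H)\ge1$, we may take $u>0$, by symmetry. Since $m\ne0$ and $H=o(N)$, we then have $u\ge a_0N$ for a fixed $a_0>0$, and each $m_j\ge1$. In particular the event is empty unless $V\ge a_0N$. For every $u'\in[u,u+H]$, the vector $(n_1,\ldots,n_k)$ is counted at least once by $\prod_jA_j(u',2H)$. The number of such vectors is therefore at most
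\[
H^{-1}\int_{a_0N}^{2V}\prod_jA_j(u',2H)\,du' .
\]
H\"older's inequality and \eqref{mom}, applied on dyadic intervals, give \eqref{Zu}.

In the other direction, for given $(n_1,\ldots,n_k)$ and $m$, the admissible values of $u$ form a set of measure at most $2H$. Hence, by \eqref{low}, if $H=N^{1/2}$ and $CN\le V\le N^k$,
\begin{equation}\label{Zl}
EZ(V,H)\ge\frac1{CHN^k}\int_{V/(1+\gamma)}^V\prod_jA_j(u,H)\,du\ge C^{-1}VH^{k-1}N^{-k}.
\end{equation}

\step{Step 3: The upper bound on $\pi_N(x)$.}
By \eqref{coord}, and since $v\asymp N^{-1/2}$, the inequality $\lambda(r)\le R$ implies that $Z(CRN^{1/2},CrN^{1/2})\ge1$. So, by \eqref{Zu}, for $x\ge1$ and integers $1\le r\le\log N$,
\[
P\{\lambda(r)\le x^{-1}e^{-r}N^{k/2}\}\le Cx^{-1}r^{k-1}e^{-r}.
\]
The union of these events has probability at most $C/x$. Outside the union,
\[
D\le\sum_{r\ge1}\frac{e^{-(r-1)^2/2}}{\lambda(r)}\le CxN^{-k/2},
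\]
since the terms with $r>\log N$ contribute $O(N^{-k})$. After adjusting constants, this is the required bound.

\step{Step 4: The lower bound on $\pi_N(x)$.}
Let $1\le x\le C^{-1}N^{(k-1)/2}$, and take $H=N^{1/2}$, $V=x^{-1}N^{(k+1)/2}$ and $Z=Z(V,H)$. By \eqref{Zl}, $EZ\ge(Cx)^{-1}$. We must show that this expectation is not carried by rare, large values of $Z$.

The variable $Z$ counts the nonzero points of the lattice $\prod_j(n_j/e_j)\ZZ$ in the symmetric convex body $[-V,V](1,\ldots,1)+[-H,H]^k$. Let $\delta_1\le\cdots\le\delta_k$ be the successive minima of the lattice with respect to this body. The body has volume of order $VH^{k-1}=N^k/x$. So Minkowski's second theorem gives $\delta_1\cdots\delta_k\asymp x$, whence $\delta_k\ge C^{-1}$. The number of lattice points in the body is at most $C\prod_i(1+\delta_i^{-1})$; see Henk \cite{He}. Therefore
\begin{equation}\label{Zb}
Z\le C(1+\delta_1^{-1})^{k-1},\qquad Z\le CV/N\le CN^{(k-1)/2},
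\end{equation}
the second bound holding because $m_1$ determines $m$ when $H=o(N)$.

Put $\delta_*=N^{1/(4k)-1/2}$. The event $\delta_1\le\delta$ is the event $Z(\delta V,\delta H)\ge1$. By \eqref{Zu}, it has probability at most $C\delta^k/x$ for $\delta_*\le\delta\le1$. Use the first bound in \eqref{Zb} on dyadic ranges of $\delta_1$ above $\delta_*$, and the second bound when $\delta_1\le\delta_*$. This gives
\[
E\{Z\,1(\delta_1\le\delta)\}\le Cx^{-1}\bigl(\delta+\delta_*^kN^{(k-1)/2}\bigr)=Cx^{-1}(\delta+N^{-1/4}).
\]
For a sufficiently small constant $\delta$, and large $N$, the right-hand side is at most $\frac12EZ$. On the event $\delta_1>\delta$ the variable $Z$ is bounded, by \eqref{Zb}. Consequently $P(Z\ge1)\ge(Cx)^{-1}$.

Finally, if $Z\ge1$ then $\lambda(C)\le CVN^{-1/2}$ by \eqref{coord}, and so $D\ge C^{-1}xN^{-k/2}$ by \eqref{Dtriv}. Replacing $x$ by a constant multiple of itself completes the proof.

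\end{document}
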